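\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\dg}[1]{\underline{#1}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The Looped Generating Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing suspension by looping in Freyd's generating hypothesis gives the following question: if two maps of finite complexes agree on all homotopy groups, do they become homotopic after looping sufficiently often? We show that the answer is no. There are infinitely many maps from a simply connected $6$-dimensional finite complex to $S^3\vee S^5$ which agree on homotopy groups and remain pairwise distinct after any number of loopings. The answer is still no if the spheres are supplemented by the suspensions of all finite complexes up to a given dimension. We also construct a map from a non-simply connected finite $3$-complex to $S^3\vee S^3$ which is zero on all homotopy groups and all of whose iterated loop maps are essential.
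\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic problem in homotopy theory is to determine how much of a map between finite complexes is recorded by its effect on homotopy groups. Freyd's generating hypothesis~\cite{F} predicts that stably nothing is lost: two such maps which agree on stable homotopy groups should become homotopic after sufficiently many suspensions. Unstably, there are many essential maps of finite complexes which induce zero on homotopy groups, and these have been studied by Arkowitz and Strom~\cite{AS} and by Maruyama~\cite{Ma}, among others. The standard examples have two origins. Some, such as the collapse $S^2\times S^2\to S^4$ or the commutator map of a Lie group, are null homotopic after looping once. Others are built from the exponent theorem for spheres~\cite[Section~4]{AS}, and these are null homotopic after a larger but finite number of loopings (see Section~\ref{sec:basics}).

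In both cases the vanishing on homotopy groups is explained by a single null homotopy on an iterated loop space. The aim of this paper is to decide whether there is always such an explanation. We first state the question precisely.

\begin{definition}\label{def:main}
Two pointed maps $f,g\colon X\to Y$ are \emph{eventually homotopic} if $\Omega^kf\simeq\Omega^kg$ for some $k\geq 0$. The \emph{looped generating hypothesis} is the assertion that any two maps between connected finite complexes which induce the same homomorphisms on all homotopy groups are eventually homotopic.
\end{definition}

This is Freyd's statement with suspension replaced by its Eckmann--Hilton dual. Looping only shifts homotopy groups, so ordinary homotopy groups take the place of stable ones. We regard the question as folklore, and do not know of a printed source for it in exactly this form. Our first result shows that the hypothesis is false, even for simply connected complexes, and that it fails at every prime.

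\begin{theorem}[Theorem~\ref{thm:wedge}]\label{thm:introwedge}
Let $p$ be a prime. There is a simply connected $6$-dimensional complex $X$ with eight cells of positive dimension, and there are maps $f_t\colon X\to S^3\vee S^5$ for $t\in\Z$, such that:
\begin{enumerate}
\item all the $f_t$ induce the same homomorphism on $\pi_*$;
\item if $s\neq t$, then $f_s$ and $f_t$ are not eventually homotopic, even after localising at $p$;
\item if $t\neq0$, then after localising at $p$ the map $f_t$ is zero on $\pi_j$ for all $j\neq 3$, while $\Omega^kf_t$ is essential for all $k$.
\end{enumerate}
\end{theorem}

The maps $f_t$ are distinguished by homotopy groups with finite coefficients, so one might try to repair the hypothesis by testing on Moore spaces as well as spheres. However, no family of test complexes of bounded dimension is enough.

\begin{theorem}[Theorem~\ref{thm:coefficients}]\label{thm:introcoefficients}
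For every $d\geq 2$ there are maps $f_0,f_1\colon X\to Y$ of simply connected finite complexes which are not eventually homotopic, but which induce the same homomorphism
\[ [\Sigma^lA,X]\longrightarrow[\Sigma^lA,Y] \]
for every $l\geq 1$ and every finite complex $A$ of dimension at most $d$.
\end{theorem}

Unstable maps cannot be subtracted, so the case of the hypothesis in which one map is constant has to be considered separately. Part~(3) of Theorem~\ref{thm:introwedge} gives a $p$-local counterexample to this case apart from the group $\pi_3$, which is no longer visible after four loopings. If the source is allowed to have a fundamental group, then neither the localisation nor the exceptional degree is needed.

\begin{theorem}[Theorem~\ref{thm:null}]\label{thm:intronull}
There is a connected finite $3$-dimensional complex $X$ and a map $f\colon X\to S^3\vee S^3$ which is zero on all homotopy groups, such that $\Omega^kf$ is essential for all $k$.
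\end{theorem}

The proofs compare two rates of growth. By the Hilton--Milnor theorem, a degree map on a wedge of odd spheres acts on the factor indexed by a bracket through a degree which is exponential in the length of that bracket. This keeps pace with the exponents of the spheres, so one self-map kills all the $p$-torsion in the homotopy groups of the wedge (Proposition~\ref{prop:scaling}). On the other hand, there are finite complexes in which iterated Whitehead products become divisible at any prescribed exponential rate (Proposition~\ref{prop:W}). When the second rate is large enough, we obtain maps which spheres cannot tell apart but which are distinguished by arbitrarily high suspensions.

The closest earlier work that we know of is that of Arkowitz and Strom~\cite[Section~4]{AS}. The idea of hiding a map from homotopy groups, with or without coefficients, by composing with a degree map on an odd sphere and an inclusion into a Moore space is theirs. Their construction uses one sphere, whereas here infinitely many spheres of increasing dimension have to be controlled by one map of finite complexes. The complexes that we use for this are in the spirit of those of Anick~\cite{An} and Avramov~\cite{Av}, whose loop space homology has torsion of all orders.

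We do not know whether the source in Theorem~\ref{thm:intronull} can be made simply connected (Problem~\ref{prob}), and our results make no claim about Freyd's stable hypothesis.

\section{Basic properties}\label{sec:basics}

All spaces, maps and homotopies are pointed, and homology is integral unless otherwise stated. We write $\dg{n}$ for a self-map of degree $n$ on a sphere, and $P^j(n)=S^{j-1}\cup_{\dg n}e^j$ for the Moore space. By $p$-torsion we mean elements of $p$-power order.

\subsection{Testing on suspensions}

We will always distinguish iterated loop maps in the following way.

\begin{lemma}\label{lem:test}
Let $f,g\colon X\to Y$ be maps. If $f\xi\not\simeq g\xi$ for some map $\xi\colon\Sigma^kA\to X$, then $\Omega^jf\not\simeq\Omega^jg$ for all $j\leq k$.
\end{lemma}

\begin{proof}
Let $\xi'\colon\Sigma^{k-j}A\to\Omega^jX$ be the adjoint of $\xi$. The adjoints of $f\xi$ and $g\xi$ are $\Omega^jf\circ\xi'$ and $\Omega^jg\circ\xi'$.
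\end{proof}

\subsection{Basic examples}

We recall the exponent theorems of Cohen, Moore and Neisendorfer~\cite{CMN,N2} and of James~\cite{J}.

\begin{theorem}\label{thm:exponent}
Let $k\geq1$. If $p$ is an odd prime, then $p^k$ annihilates the $p$-torsion of $\pi_*(S^{2k+1})$, and the $p^k$-th power map on $\Omega^{2k}(S^{2k+1}\langle 2k+1\rangle)$ is $p$-locally null homotopic. The $2$-torsion of $\pi_*(S^{2k+1})$ is annihilated by $4^k$. \qed
\end{theorem}

For odd $p$, the localised sphere $S^{2k+1}_{(p)}$ is an $H$-space. Hence if $Z$ is a suspension, then the group $[Z,S^{2k+1}_{(p)}]$ is abelian and $\dg n$ acts on it as multiplication by $n$.

\begin{example}[A collapse map]
The inclusion $S^2\vee S^2\to S^2\times S^2$ has a right homotopy inverse after looping. Therefore the essential map $S^2\times S^2\to S^4$ is null homotopic after looping once.
\end{example}

\begin{example}[A multiple of a pinch map]\label{ex:pinch}
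Let $p$ be odd. Following the method of~\cite{AS}, consider the composite
\[ \varphi\colon P^{2k+1}(p^{k+1})\longrightarrow S^{2k+1}\xrightarrow{\ \dg{p^k}\ }S^{2k+1}, \]
where the first map is the pinch map. The homotopy groups of the source are $p$-groups, so $\pi_*(\varphi)=0$ by Theorem~\ref{thm:exponent}. Since $\varphi$ is nonzero on $H^{2k+1}$, Lemma~\ref{lem:test} shows that $\Omega^{2k-1}\varphi$ is essential. However, $\Omega^{2k+2}\varphi$ is null homotopic, again by Theorem~\ref{thm:exponent}.
\end{example}

Both examples are consistent with the looped generating hypothesis, although the second shows that the number of loopings would have to depend on the maps.

\section{Preliminary results}

\subsection{Decompositions of wedges}

Let $\calH$ be a Hall basis of the free Lie algebra on $x_1,x_2$. For a bracket $b$ in these letters, let $k_i(b)$ be the number of occurrences of $x_i$. Given connected CW-complexes $A_1$ and $A_2$, put $A_b=A_1^{\wedge k_1(b)}\wedge A_2^{\wedge k_2(b)}$, and let
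\[ \omega_b\colon\Sigma A_b\longrightarrow\Sigma A_1\vee\Sigma A_2 \]
be the corresponding iterated Whitehead product of the two inclusions. The maps $\omega_b$ are natural up to homotopy for maps $A_i\to A_i'$. We use the Hilton--Milnor theorem~\cite{Hi,Mi} in the following form.

\begin{theorem}\label{thm:HM}
The product of the maps $\Omega\omega_b$ is a homotopy equivalence from the weak product $\prod_{b\in\calH}\Omega\Sigma A_b$ to $\Omega(\Sigma A_1\vee\Sigma A_2)$. In particular, if $Z$ is the suspension of a finite complex, then each $\xi\in[Z,\Sigma A_1\vee\Sigma A_2]$ is a finite ordered sum $\sum_b\omega_b\xi_b$ for unique classes $\xi_b\in[Z,\Sigma A_b]$. \qed
\end{theorem}

For a prime $p$, put $N=p$ if $p$ is odd, and $N=8$ if $p=2$.

\begin{lemma}\label{lem:degree}
The map $\dg{N^k}\colon S^{2k+1}\to S^{2k+1}$ is zero on the $p$-torsion of $\pi_*(S^{2k+1})$.
\end{lemma}

\begin{proof}
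For odd $p$, this follows from Theorem~\ref{thm:exponent} after localising. Let $p=2$. The Whitehead square of an odd sphere has order at most two, so for each $n$ there is a map $S^{2k+1}\times S^{2k+1}\to S^{2k+1}$ of degree $2n$ on one factor and degree $2$ on the other. Composing with the diagonal shows that $\dg{2n+2}\circ\alpha=\dg{2n}\circ\alpha+\dg2\circ\alpha$ for all $\alpha\in\pi_*(S^{2k+1})$. By induction, $\dg{2n}\circ\alpha=\dg2\circ(n\alpha)$. Now take $n=8^k/2$, which is a multiple of $4^k$.
\end{proof}

A wedge of two simply connected spheres has no homotopy exponent at any prime~\cite{NS}. Nevertheless, Lemma~\ref{lem:degree} extends to wedges.

\begin{proposition}\label{prop:scaling}
Let $n_1,n_2\geq1$. The self-map $\delta=\dg{N^{n_1}}\vee\dg{N^{n_2}}$ of $S^{2n_1+1}\vee S^{2n_2+1}$ is zero on the $p$-torsion of all homotopy groups.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:HM} with $A_i=S^{2n_i}$. The decomposition of each homotopy group is a direct sum, so if $\xi=\sum_b\omega_b\xi_b$ is $p$-torsion, then so is each $\xi_b$. We have $\Sigma A_b=S^{2k+1}$, where $k=n_1k_1(b)+n_2k_2(b)$, and naturality gives $\delta\omega_b\simeq\omega_b\circ\dg{N^k}$. Hence $\delta\omega_b\xi_b=0$ by Lemma~\ref{lem:degree}.
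\end{proof}

\subsection{Fibres of retractions}

Let $(Z,B)$ be a CW-pair of simply connected complexes with a retraction $r\colon Z\to B$. Let $F(Z)$ be the homotopy fibre of $r$, consisting of the pairs $(\lambda,z)$ where $\lambda$ is a Moore path from the basepoint to $r(z)$. Concatenation gives a left action of $\Omega B$ on $F(Z)$, and $F(B)$ is contractible. We write $h$ for the Hurewicz homomorphism. A class in $\pi_3(B)$ and the Hurewicz image of its adjoint in $H_2(\Omega B)$ are denoted by the same letter. The following facts are standard.

\begin{lemma}\label{lem:fibre}\
\begin{enumerate}
\item For any CW-complex $A$, the map $[\Sigma A,F(Z)]\to[\Sigma A,Z]$ is injective with image $\ker r_*$. In particular, $F(Z)$ is simply connected and $\pi_*(Z)=\pi_*(B)\oplus\pi_*(F(Z))$.
\item Suppose that $r$ is extended over $Z'=Z\cup_\varphi e^n$. Then $H_*(F(Z'),F(Z))$ is a free $H_*(\Omega B)$-module on a class $e$ of degree $n$. The connecting homomorphism is $H_*(\Omega B)$-linear and sends $e$ to $h(\varphi)$, where $\varphi$ is regarded as an element of $\pi_{n-1}(F(Z))$.
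\item If $\beta\in\pi_3(B)$ and $\varphi\in\pi_j(F(Z))$, then the Whitehead product $[\beta,\varphi]$ lies in $\pi_{j+2}(F(Z))$ and $h[\beta,\varphi]=\pm\beta\cdot h(\varphi)$. The sign depends only on $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $r$ has a section. For (2), lift the characteristic map of the cell to $\chi\colon(D^n,S^{n-1})\to(F(Z'),F(Z))$. The lift trivialises the pullback of the principal fibration $F(Z')\to Z'$ to the disc. By excision, the equivariant map
\[ \Omega B\times(D^n,S^{n-1})\longrightarrow(F(Z'),F(Z)),\qquad(\lambda,v)\longmapsto\lambda\cdot\chi(v) \]
is then an isomorphism on homology, and we take $e$ to be the class of $\chi$.

For (3), replace $r$ by a fibration and represent $\varphi$ by a map into the actual fibre. Then $(\beta,\varphi)\colon S^3\vee S^j\to Z$ commutes with the retractions, so it suffices to treat the case $B=S^3$, $Z=S^3\vee S^j$. By (2), the group $H_{j+2}(F(Z))$ is infinite cyclic on $\beta\cdot h(\varphi)$. Attaching a cell along $[\beta,\varphi]$ gives $S^3\times S^j$, and $F(S^3\times S^j)\simeq S^j$ has no homology in degree $j+2$. By (2) again, $h[\beta,\varphi]$ is a generator.
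\end{proof}

\subsection{A family of finite complexes}

Let
\[ B=S^3_y\times(S^3_a\vee S^3_x), \]
where each sphere is labelled by its class in $\pi_3(B)$. By the Bott--Samelson and K\"unneth theorems, $H_*(\Omega B)=T[y]$, where $T=\Z\langle a,x\rangle$ is a free associative algebra and $y$ is central. Fix integers $m\geq2$ and $q,c\geq1$, and let $u$ be the inclusion of $S^m$ in $B\vee S^m$. Define
\[ W=(B\vee S^m)\cup_{[y,u]-q[x,u]}e^{m+3},\qquad W_c=W\cup_{c[a,u]}e^{m+3}. \]
Both attaching maps become null homotopic when $S^m$ is collapsed, so the pinch map $B\vee S^m\to B$ extends to a retraction $r\colon W_c\to B$. Let $e\in H_{m+3}(F(W_c),F(W))$ be the class of the last cell, and abbreviate $h(u)$ to $u$. Writing $\ad_x=[x,-]$, put
\[ \theta_w=[a,\ad_x^w(u)]\in\pi_{m+2w+2}(F(W)),\qquad w\geq0. \]

\begin{proposition}\label{prop:W}\
\begin{enumerate}
\item In $\pi_*(W)$ we have $\ad_y^w[a,u]=\pm q^w\theta_w$.
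\item The group $\widetilde H_*(F(W))$ is free abelian on the classes $\tau u$, where $\tau$ is a word in $a$ and $x$. Moreover, $h(\ad_x^w(u))=\pm x^wu$ and $h(\theta_w)=\pm ax^wu$.
\item The connecting homomorphism $\partial\colon H_{*+1}(F(W_c),F(W))\to\widetilde H_*(F(W))$ is injective, and $\partial(\tau y^we)=\pm cq^w\,\tau ax^wu$. Consequently,
\[ \widetilde H_*(F(W_c))=\bigoplus_{w\geq0}\Z\cdot x^wu\ \oplus\ \bigoplus_{\tau,\ w\geq0}(\Z/cq^w)\cdot\tau ax^wu. \]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $[y,a]=[y,x]=0$, the Jacobi identity shows that $\ad_y$ commutes with $\ad_a$ and $\ad_x$ up to sign. As $[y,u]=q[x,u]$ in $W$, we obtain $[y,\theta_w]=\pm q\theta_{w+1}$. This proves (1).

By Lemma~\ref{lem:fibre}, $\widetilde H_*(F(B\vee S^m))$ is the free $T[y]$-module on $u$, and the connecting homomorphism for the pair $(F(W),F(B\vee S^m))$ is
\[ T[y]\longrightarrow T[y]\cdot u,\qquad\rho\longmapsto\pm\rho\,(y-qx)\,u. \]
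The polynomial $y-qx$ is monic in the central variable $y$, so this map is injective and $T\cdot u$ is a complement to its image. Together with Lemma~\ref{lem:fibre}(3), this proves~(2).

In $\widetilde H_*(F(W))$ we have $y\cdot\tau u=\tau yu=q\,\tau xu$. Therefore
\[ \partial(\tau y^we)=\pm c\,\tau y^wau=\pm cq^w\,\tau ax^wu. \]
The classes $\tau y^we$ form a basis of the source, and every word which contains the letter $a$ is uniquely of the form $\tau ax^w$. This proves (3).
\end{proof}

\section{Maps of simply connected complexes}

We use the complexes $W_c$ in two ways, first as the source of our maps and then as the target.

\subsection{Maps into a wedge of spheres}

Fix a prime $p$, and take $m=2$, $q=pN$ and $c=1$. Let $X=W_1$. Its last cell is attached by $[a,u]$, so
\[ X=W\cup_{S^3_a\vee S^2}(S^3_a\times S^2), \]
and we choose $r$ to be the projection on $S^3_a\times S^2$. The cells of $X$ of positive dimension have dimensions $2,3,3,3,5,5,6,6$.

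Let $Y=S^3\vee S^5$, with its pinch map to $S^3$ as the retraction, and let $\mathrm{pr}\colon B\to S^3$ be the projection onto $S^3_y$. For $t\in\Z$, define $g_t\colon X\to Y$ to be $\mathrm{pr}\circ r$ on $W$, and to be the composite
\[ S^3_a\times S^2\longrightarrow S^3_a\wedge S^2=S^5\xrightarrow{\ \dg t\ }S^5 \]
on $S^3_a\times S^2$. Both maps are constant on $S^3_a\vee S^2$, so $g_t$ is well defined. Finally, put
\[ f_t=\delta\circ g_t,\qquad\text{where }\delta=\dg N\vee\dg{N^2}. \]

\begin{theorem}\label{thm:wedge}
The maps $f_t\colon X\to S^3\vee S^5$ have the following properties.
\begin{enumerate}
\item They all induce the same homomorphism on $\pi_*$.
\item If $s\neq t$, then $f_s$ and $f_t$ are not eventually homotopic, even after localising at $p$.
\item If $t\neq 0$, then after localising at $p$ the map $f_t$ is zero on $\pi_j$ for all $j\neq3$, while $\Omega^kf_t$ is essential for all $k$.
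\end{enumerate}
\end{theorem}

\begin{proof}
The classes $\ad_x^w(u)$ define the first map in the composite
\[ \bigvee_{w\geq0}S^{2w+2}\longrightarrow F(W)\longrightarrow F(X). \]
Since $q$ is a power of $p$, Proposition~\ref{prop:W} shows that this composite is an isomorphism on $H_*(-;\Z[1/p])$. The spaces are simply connected, so it is also an isomorphism on $\pi_*\otimes\Z[1/p]$. By Lemma~\ref{lem:fibre}(1), it follows that for each $\xi\in\pi_*(X)$ some multiple $p^i\xi$ lies in the image of $\pi_*(W)$. The maps $g_t$ and $g_0$ agree on $W$, so $g_t\xi-g_0\xi$ is $p$-torsion. Proposition~\ref{prop:scaling} now gives $f_t\xi=f_0\xi$, which proves (1).

Next, fix $w\geq1$ and put $n=2w+5$ and $Q=q^w$. We have $[a,u]=0$ in $\pi_*(X)$, so Proposition~\ref{prop:W}(1) and Lemma~\ref{lem:fibre}(1) give $Q\theta_w=0$ in $\pi_{n-1}(F(X))$. Hence $\theta_w$ extends to a map of pairs
\[ \mu\colon(P^n(Q),S^{n-1})\longrightarrow(F(X),F(W)). \]
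Let $\sigma\in H_n(P^n(Q),S^{n-1})$ be the class of the top cell. Then
\[ \partial\mu_*(\sigma)=Q\,h(\theta_w)=\pm\partial(y^we), \]
and since $\partial$ is injective, $\mu_*(\sigma)=\pm y^we$.

The map $f_t$ covers $\dg N\circ\mathrm{pr}\colon B\to S^3$ and sends $W$ into $S^3$. It therefore induces a map of pairs
\[ \tilde f_t\colon(F(X),F(W))\longrightarrow(F(Y),F(S^3)) \]
which is equivariant with respect to $\Omega(\dg N\circ\mathrm{pr})$. By Lemma~\ref{lem:fibre}(2), the homology of the second pair is the free $\Z[y]$-module on a class $\iota$ of degree $5$. The map $\Omega(\dg N\circ\mathrm{pr})$ sends $y$ to $Ny$. In degree $5$ the homology groups of the two pairs project isomorphically to $H_5(X,W)$ and $H_5(Y,S^3)$, so $\tilde f_t$ sends $e$ to $\pm tN^2\iota$. Thus
\[ (\tilde f_t\mu)_*(\sigma)=\pm tN^{w+2}\,y^w\iota, \]
with a sign independent of $t$. Modulo $Q$, the class $\sigma$ is the image of a generator of $H_n(P^n(Q);\Z/Q)$, and $F(S^3)$ is contractible. It follows that
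\begin{equation}\label{eq:degree}
(\tilde f_t\mu)_*\colon H_n(P^n(Q);\Z/Q)=\Z/Q\longrightarrow H_n(F(Y);\Z/Q)=\Z/Q
\end{equation}
is multiplication by $\pm tN^{w+2}$.

Let $s\neq t$. For all large $w$, the integer $(s-t)N^{w+2}$ is not divisible by $Q=p^wN^w$, so $\tilde f_s\mu\not\simeq\tilde f_t\mu$. By Lemma~\ref{lem:fibre}(1), the composites of $f_s$ and $f_t$ with $P^n(Q)\to F(X)\to X$ are not homotopic. As $P^n(Q)$ is a $(2w+3)$-fold suspension, Lemma~\ref{lem:test} shows that $f_s$ and $f_t$ are not eventually homotopic. Localising at $p$ preserves the fibration $F(Y)\to Y\to S^3$, its section and the homomorphism~\eqref{eq:degree}, so the same argument applies $p$-locally. This proves (2).

If $t\neq0$, then \eqref{eq:degree} is nonzero for all large $w$, so in the same way $\Omega^kf_t$ is $p$-locally essential for all $k$. Finally, $f_0$ factors up to homotopy through $\dg N\colon S^3\to S^3$. This map is $p$-locally zero on $\pi_j$ for $j\neq3$ by Lemma~\ref{lem:degree}, and by (1) the same holds for $f_t$. This proves (3).
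\end{proof}

The maps $f_t$ differ on homology, but this can be avoided.

\begin{corollary}
There are maps $f_t'\colon X\to S^2\vee S^2$, for $t\in\Z$, which have the three properties in Theorem~\ref{thm:wedge} and satisfy $\Sigma f_t'\simeq *$.
\end{corollary}

\begin{proof}
By~\cite{G}, the homotopy fibre of the inclusion $S^2\vee S^2\to S^2\times S^2$ is $\Sigma\Omega S^2\wedge\Omega S^2$. By the James splitting, this space is homotopy equivalent to $\bigvee_{i,j\geq1}S^{i+j+1}$. Let $\nu\colon S^3\vee S^5\to S^2\vee S^2$ be the restriction of the fibre inclusion to two of these summands. The fibration splits after looping, so $\Omega\nu$ has a left homotopy inverse. Also $\Sigma\nu\simeq*$, since $\Sigma(S^2\vee S^2)\to\Sigma(S^2\times S^2)$ has a left homotopy inverse. Take $f_t'=\nu f_t$.
\end{proof}

\subsection{Homotopy groups with coefficients}

Fix $d\geq2$ and an odd prime $p$ with $d\leq 2p-4$. This time take
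\[ m=2p+1,\qquad q=p^{d+1},\qquad c=pq^{p+1}, \]
and let $Y=W_c$. The class $\gamma=q^{p+1}[a,u]\in\pi_{2p+3}(Y)$ satisfies $p\gamma=0$, and Proposition~\ref{prop:W}(1) gives
\begin{equation}\label{eq:gamma}
\ad_y^w(\gamma)=\pm q^{p+1+w}\theta_w.
\end{equation}

Let $C=S^4\cup_{\alpha_1}e^{2p+2}$, where $\alpha_1$ is the suspension of a class of order $p$ in $\pi_{2p}(S^3)$. The Steenrod operation $\mathcal P^1\colon H^4(C;\Z/p)\to H^{2p+2}(C;\Z/p)$ is an isomorphism. Let $\kappa\colon C\to S^{2p+2}$ be the pinch map. Put $X=S^3\vee\Sigma C$, and define $f_0,f_1\colon X\to Y$ on the two summands by
\[ f_0=(y,*),\qquad f_1=(y,\gamma\circ\Sigma\kappa). \]

\begin{theorem}\label{thm:coefficients}
The maps $f_0$ and $f_1$ are not eventually homotopic, but they induce the same homomorphism $[\Sigma^lA,X]\to[\Sigma^lA,Y]$ for every $l\geq1$ and every finite complex $A$ of dimension at most $d$.
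\end{theorem}

The proof uses two lemmas. For a bracket $b$, let $b(y,\gamma)\in\pi_*(Y)$ be the iterated Whitehead product obtained by substituting $y$ for $x_1$ and $\gamma$ for $x_2$.

\begin{lemma}\label{lem:divisible}
Let $b\in\calH$ with $b\neq x_1$, and put $k=k_1(b)+(p+1)k_2(b)$. Then $b(y,\gamma)$ factors up to homotopy as
\[ S^{2k+1}\xrightarrow{\ \dg{q^k}\ }S^{2k+1}\hookrightarrow P^{2k+2}(pq^k)\longrightarrow Y. \]
\end{lemma}

\begin{proof}
For $i\geq0$ and $j\geq1$, let $M_{i,j}\subseteq\pi_*(Y)$ be the subgroup generated by all iterated Whitehead products of $j$ classes $\ad_y^{w_1}(\gamma),\ldots,\ad_y^{w_j}(\gamma)$ with $w_1+\cdots+w_j=i$. Then $[M_{i,j},M_{i',j'}]\subseteq M_{i+i',j+j'}$, and the Jacobi identity gives $[y,M_{i,j}]\subseteq M_{i+1,j}$. An element of $\calH$ of length at least two is the bracket of two distinct elements of $\calH$. By induction on length, it follows that $k_2(b)\geq1$ and $b(y,\gamma)\in M_{k_1(b),k_2(b)}$.

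By \eqref{eq:gamma} and multilinearity, $b(y,\gamma)=q^k\beta$ for some $\beta\in\pi_{2k+1}(Y)$. Since $p\gamma=0$, we also have $p\,b(y,\gamma)=0$. Hence $pq^k\beta=0$, and $\beta$ extends over $P^{2k+2}(pq^k)$.
\end{proof}

\begin{lemma}\label{lem:invisible}
Let $Z=\Sigma^lA$, where $l\geq1$ and $A$ is a finite complex of dimension at most $d$. Let $k\geq1$, and suppose that $\zeta\colon Z\to S^{2k+1}$ is zero on reduced mod $p$ cohomology. Then the composite
\[ Z\xrightarrow{\ \zeta\ }S^{2k+1}\xrightarrow{\ \dg{q^k}\ }S^{2k+1}\hookrightarrow P^{2k+2}(pq^k) \]
is null homotopic.
\end{lemma}

\begin{proof}
The Moore space is $p$-local, so we may replace the sphere by $S=S^{2k+1}_{(p)}$. Degree maps act by multiplication on the abelian group $G=[Z,S]$, and the composite of $\dg{pq^k}$ with the map to the Moore space is null homotopic. It therefore suffices to show that $q^k\zeta\in pq^kG$. Apart from the basepoint, the cells of $Z$ lie in dimensions $l,\ldots,l+d$.

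Suppose that $2k+1$ is not one of these dimensions. The skeletal filtration of $Z$ gives a filtration of $G$ whose quotients are subquotients of the cellular cochain groups $C^i(Z;\pi_i(S))$ for $l\leq i\leq l+d$. Each of these is annihilated by $p^k$ by Theorem~\ref{thm:exponent}. Hence $G$ is annihilated by $p^{(d+1)k}=q^k$.

Otherwise, $\dim Z\leq 2k+1+d\leq 2k+2p-3$. Since $\pi_i(S)=0$ for $2k+1<i<2k+2p-2$, we have $G=H^{2k+1}(Z;\Z_{(p)})$. The class $\zeta$ has trivial reduction mod $p$, so $\zeta\in pG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficients}]
We apply Theorem~\ref{thm:HM} with $A_1=S^2$ and $A_2=C$. Let $b$ be a bracket with $i=k_1(b)$ and $j=k_2(b)\geq1$, and put $k=i+(p+1)j$. By naturality of Whitehead products,
\begin{equation}\label{eq:omega}
f_0\omega_b\simeq *,\qquad f_1\omega_b\simeq b(y,\gamma)\circ\kappa_b,
\end{equation}
where $\kappa_b=\Sigma^{2i+1}\kappa^{\wedge j}\colon\Sigma^{2i+1}C^{\wedge j}\to S^{2k+1}$ is the pinch map to the top cell.

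Let $Z=\Sigma^lA$ be as in the statement, and write $\xi\in[Z,X]$ as $\sum_b\omega_b\xi_b$. The maps $f_0$ and $f_1$ agree on the term with $b=x_1$. For any other $b\in\calH$, we show that $f_1\omega_b\xi_b$ is null homotopic. Let $v$ generate $H^4(C;\Z/p)$. By the Cartan formula, the top class of $C^{\wedge j}$ is
\[ (\mathcal P^1v)^{\otimes j}=\mathcal P^1\big(v\otimes(\mathcal P^1v)^{\otimes(j-1)}\big). \]
The operation $\mathcal P^1$ raises degree by $2p-2>d$, so it vanishes on $\widetilde H^*(Z;\Z/p)$. Hence $\zeta=\kappa_b\xi_b$ is zero on reduced mod $p$ cohomology. Lemmas~\ref{lem:divisible} and~\ref{lem:invisible} now show that $b(y,\gamma)\circ\zeta\simeq*$. By \eqref{eq:omega}, we conclude that $f_0\xi=f_1\xi$.

It remains to distinguish the two maps. Take $b=\ad_{x_1}^w(x_2)$, so that the source of $\omega_b$ is $\Sigma^{2w+1}C$. By \eqref{eq:gamma} and \eqref{eq:omega}, the map $f_1\omega_b$ lifts to the map
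\[ (\pm q^{p+1+w}\theta_w)\circ\kappa_b\colon\Sigma^{2w+1}C\longrightarrow F(Y). \]
On integral homology this lift sends the top class to $\pm q^{p+1+w}ax^wu$. This element is nonzero, since $ax^wu$ has order $cq^w=pq^{p+1+w}$ by Proposition~\ref{prop:W}(3). By Lemma~\ref{lem:fibre}(1), the map $f_1\omega_b$ is essential, whereas $f_0\omega_b\simeq *$. As $w$ is arbitrary, Lemma~\ref{lem:test} completes the proof.
\end{proof}

\begin{example}
Take $d=2$ and $p=3$. Then $X=S^3\vee(S^5\cup_{\alpha_1}e^9)$ and $Y$ has dimension $10$. The maps $f_0$ and $f_1$ agree on $\pi_*$ and on $\pi_j(-;\Z/n)$ for all $j\geq3$ and all $n$, but they are not eventually homotopic.
\end{example}

\section{Maps which vanish on all homotopy groups}

We now replace the $3$-spheres in the base by circles. Whitehead products are then replaced by the action of the fundamental group, and the divisibility in Proposition~\ref{prop:W} becomes concentrated in a single degree.

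Fix an odd prime $p$. Let $B'=S^1_y\times(S^1_a\vee S^1_x)$, an aspherical complex with fundamental group $\Gamma=\langle y\rangle\times\Phi$, where $\Phi$ is the free group on $a$ and $x$. The group $\pi_2(B'\vee S^2\vee S^2)$ is the free left $\Z\Gamma$-module on the inclusions $u_1,u_2$ of the two spheres. Form $V$ from $B'\vee S^2\vee S^2$ by attaching two $3$-cells along
\[ (y-px)u_1\quad\text{and}\quad(y-px)u_2, \]
and form $X$ from $V$ by attaching two further $3$-cells along
\[ (a-1)u_1\quad\text{and}\quad(a-1)u_2. \]
Let $g\colon X\to X/V=S^3\vee S^3$ be the quotient map, and put $f=(\dg p\vee\dg p)\circ g$.

\begin{theorem}\label{thm:null}
The map $f\colon X\to S^3\vee S^3$ is zero on all homotopy groups, and $\Omega^kf$ is essential for all $k$.
\end{theorem}

We first prove the analogue of Proposition~\ref{prop:W}.

\begin{lemma}\label{lem:V}
The group $\pi_2(V)$ is $p$-divisible, and $\pi_j(V)\otimes\Z[1/p]\to\pi_j(X)\otimes\Z[1/p]$ is surjective for all $j\geq2$.
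\end{lemma}

\begin{proof}
The universal cover of $B'$ is contractible, so the reduced homology of the universal covers $\widetilde V$ and $\widetilde X$ is computed by the cells outside it. Put $s=x^{-1}y$, so that $y-px=x(s-p)$ and $\Z\Gamma=\bigoplus_{\tau\in\Phi}\tau\,\Z[s^{\pm1}]$. Right multiplication by $y-px$ is then injective on $\Z\Gamma$, and its cokernel is
\[ M=\bigoplus_{\tau\in\Phi}\tau\,\Z[s^{\pm1}]/(s-p)=\Z[1/p]\Phi. \]
The central element $y$ acts on $M$ as right multiplication by $px$. Therefore $H_3(\widetilde V)=0$ and $\pi_2(V)=H_2(\widetilde V)=M\oplus M$, which is $p$-divisible.

The connecting homomorphism $H_3(\widetilde X,\widetilde V)\to H_2(\widetilde V)$ is the sum of two copies of
\[ \Z\Gamma\longrightarrow M,\qquad\tau y^i\longmapsto p^i\,\tau(a-1)x^i\qquad(\tau\in\Phi,\ i\in\Z). \]
The kernel of the homomorphism $\Phi\to\langle x\rangle$ which kills $a$ is free on the elements $x^{-i}ax^i$. Hence the kernel of $\Z\Phi\to\Z[x^{\pm1}]$ is a free left $\Z\Phi$-module on the elements $x^{-i}(a-1)x^i$, and so it has the elements $\tau(a-1)x^i$ as a $\Z$-basis. It follows that the connecting homomorphism is injective, so $H_3(\widetilde X)=0$, and that $H_2(\widetilde X;\Z[1/p])$ is free on the classes $x^iu_1$ and $x^iu_2$ for $i\in\Z$. These classes define a map from a wedge of $2$-spheres to $\widetilde V$ whose composite with $\widetilde V\to\widetilde X$ is an isomorphism on $H_*(-;\Z[1/p])$, and hence on $\pi_*\otimes\Z[1/p]$.
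\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
The map $g$ is constant on $V$, so by Lemma~\ref{lem:V} the image of $\pi_j(g)$ is $p$-torsion for $j\geq2$. Proposition~\ref{prop:scaling} gives $\pi_j(f)=0$. The target is simply connected, so $\pi_1(f)=0$ as well.

Fix $\ell\geq1$ and put $Q=p^{\ell+1}$. By Lemma~\ref{lem:V}, for $i=1,2$ there is a class $\vartheta_i\in\pi_2(V)$ with $Q\vartheta_i=(a-1)u_i$. Extend $\vartheta_i$ to a map $\mu_i\colon P^3(Q)\to X$, using a homotopy in $V$ from $\vartheta_i\circ\dg Q$ to the attaching map of the $i$-th cell of $X\setminus V$, followed by the characteristic map of that cell. Then $g\mu_i$ is homotopic to the pinch map onto the $i$-th sphere. Writing $\mu=(\mu_1,\mu_2)\colon P^3(Q)\vee P^3(Q)\to X$, we obtain
\[ f\mu\simeq\Sigma\varphi\vee\Sigma\varphi, \]
where $\varphi\colon P^2(Q)\to S^2$ is the pinch map followed by $\dg p$.

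Choose $b\in\calH$ of length $\ell$. By naturality, $f\mu\omega_b\simeq\omega_b\circ\Sigma\varphi^{\wedge\ell}$. Since $Q$ is a power of an odd prime, there is a homotopy equivalence $P^i(Q)\wedge P^j(Q)\simeq P^{i+j}(Q)\vee P^{i+j-1}(Q)$ for $i,j\geq2$ by~\cite{N1}. Iterating it gives a map
\[ \varepsilon\colon P^{2\ell+1}(Q)\longrightarrow\Sigma P^2(Q)^{\wedge\ell} \]
which is an isomorphism on $H^{2\ell+1}(-;\Z/Q)$. The composite $\Sigma\varphi^{\wedge\ell}\circ\varepsilon$ pulls the fundamental class of $S^{2\ell+1}$ back to $p^\ell$ times a generator of $\Z/p^{\ell+1}$, so it is essential. By the uniqueness in Theorem~\ref{thm:HM}, it remains essential after composing with $\omega_b\colon S^{2\ell+1}\to S^3\vee S^3$. Thus $f\circ(\mu\omega_b\varepsilon)$ is essential. Its source is a $(2\ell-1)$-fold suspension and $\ell$ is arbitrary, so Lemma~\ref{lem:test} applies.
\end{proof}

This argument needs an infinitely divisible element in a single homotopy group, which cannot occur in a simply connected finite complex. In Theorem~\ref{thm:wedge}(3) the divisibility is instead spread over infinitely many degrees by the class $y$, and the argument requires that $y$ is not killed. We are left with the following question.

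\begin{problem}\label{prob}
Is there a map of simply connected finite complexes which is zero on every homotopy group, with no exceptional degree, and which is not eventually homotopic to the constant map?
\end{problem}

\end{document}
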